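\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\lv}[1]{\|#1\|_{(v)}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\K{\mathcal{K}}
\def\T{\top}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\TH{\operatorname{TH}}
\def\pen{\operatorname{pen}}

\title{Adaptive estimation of superpositions of single-index functions\\
under $L_r$ losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a function of $d\ge2$ variables that is a convex combination of
arbitrarily many single-index functions, with unknown directions and unknown
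links from a Nikol'skii ball. This model covers projection pursuit with an
unbounded number of terms and the variation spaces of shallow ReLU$^k$
networks, for which optimal rates have been available under the quadratic loss.
We find the minimax rate under the $L_r$ loss for every $1\le r<\infty$. The
rate is exact, logarithms included, apart from at most two values of $r$, where
only the power of the noise level is determined. One estimator attains it for
all $r$, without knowledge of the parameters of the class. For ReLU networks
the quadratic rate persists for $r<4+2/(d+1)$ and deteriorates beyond this
value. The upper bounds come from a ``local'' oracle inequality, which controls
the mean error on every set of a given measure, and from the ``global'' oracle
inequality obtained by summing over that measure.
\end{abstract}

\section{Introduction}

This paper determines how accurately a superposition of arbitrarily many ridge
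functions can be estimated when the error is measured in $L_r$. We first prove
local and global oracle inequalities for a selection procedure. We then deduce
adaptive rates of convergence from them and show that these rates cannot be
improved.

\paragraph{Model and set-up}
Let $d\ge2$, $\cc D=[-1,1]^d$ and $I=[-1/2,1/2]^d$. The data are
\begin{equation}\label{model}
Y_\eps(\dd t)=F(t)\dd t+\eps W(\dd t),\qquad t\in\cc D,
\end{equation}
with a Gaussian white noise $W$ and a known $\eps\in(0,e^{-1}]$. The signal has
the form
\begin{equation}\label{structure}
F(x)=\sum_i\lambda_if_i(\theta_i^\T x),\qquad
\lambda_i\ge0,\quad\sum_i\lambda_i=1,\quad\theta_i\in\mathbb S^{d-1},
\end{equation}
or is a uniform limit of such sums. Nothing is known about the number of terms,
the weights or the directions. The links $f_i$ have smoothness $\beta$ in
$L_p$, with $\beta$ and $p$ unknown. Taking $f_i(z)=\pm(z-b_i)_+^k$ gives the
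shallow ReLU$^k$ networks of arbitrary width and bounded outer weights; they
correspond to $p=1$, $\beta=k+1$. The risk of an estimator $\widetilde F$ is
\[
\cc R_r^{(\eps)}(\widetilde F,F)=\EE_F\|\widetilde F-F\|_r,\qquad 1\le r<\infty .
\]
Norms of signals and estimators are taken over $I$. Norms of links and kernels
are taken over the whole space.

\citet{LS} treated one term of \eqref{structure} in dimension two. Their
candidates admit no natural order, so they compare two of them through an
auxiliary estimator that is symmetric in the pair. They then select a
bandwidth, prove an oracle inequality at each point, and integrate it to reach
the $L_r$ risk. We use the same scheme with another notion of locality. The
point is replaced by an arbitrary set of measure $v$, through the norms
\begin{equation}\label{localnorm}
\lv g=\sup\Big\{\frac1v\int_E|g|:\ E\subseteq I,\ |E|=v\Big\},\qquad 0<v\le1.
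\end{equation}
For each $v\in\cc V=\{1,\frac12,\frac14,\dots\}$ we construct an estimator
$\widehat F_v$ that satisfies the local oracle inequality
\begin{equation}\label{introlocal}
\EE_F\lv{\widehat F_v-F}\le C\eps\sqrt{\ln(e/v)/h_F^*(v)^d},
\end{equation}
where $h_F^*(v)$ is an oracle bandwidth (Theorem \ref{th:local}). These
estimators are merged into a single $\widehat F$ such that, for all $r<\infty$,
\begin{equation}\label{introglobal}
\cc R_r^{(\eps)}(\widehat F,F)\le
C_r\Big\{\sum_{v\in\cc V}v\Big[\eps\sqrt{\ln(e/v)/h_F^*(v)^d}\Big]^r\Big\}^{1/r}
\end{equation}
(Theorem \ref{th:global}).

Inequality \eqref{introglobal} yields the minimax rates for the model
\eqref{structure} (Theorem \ref{th:rates}). There are two zones of $r$ if
$p\le2$ and three if $p>2$. For ReLU networks (Theorem \ref{th:relu}) the rate
is
\[
\eps^{\frac{d+3}{2d+3}}\quad\text{if } r<4+\frac2{d+1},\qquad\qquad
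\big(\eps^2\ln(1/\eps)\big)^{\frac{1+d/r}{d+2}}\quad\text{if } r>4+\frac2{d+1}.
\]
Thus the fourth power of the error is as easy to control as its square, in
every dimension. Under every finite $L_r$ loss the exponent stays bounded away
from zero as $d\to\infty$.

With a fixed number of linearly independent directions the rates are
essentially one-dimensional, see \citet{GL09} and \citet{LS}. Without a bound
on the number of terms, the theory has been developed for the quadratic loss.
\citet{Barron} and \citet{Bach} gave upper bounds for networks. \citet{Candes}
showed that ridgelet thresholding is minimax, up to a logarithm, over classes
related to ours. \citet{PN} obtained the rate $\eps^{(d+3)/(2d+3)}$ for ReLU
networks, up to logarithms, in regression with sample size $\eps^{-2}$. The
entropy bounds of \citet{SX}, combined with \citet{YB}, give the exact
quadratic rate for every $k$. At the other end, an upper bound in the supremum
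norm follows from the embedding of our classes in H\"older balls.
\citet{JLT} observed that structure can help much less in that norm than in
$L_2$; see \citet{Ding} for recent uniform bounds for deep networks. The
intermediate losses are well understood for smoothness classes
\citep{DJKP,Lep15}. For the model \eqref{structure}, as far as we know, even
the power of $\eps$ was unknown for $2<r<\infty$.

Two limitations should be stated. At the one or two values of $r$ that separate
the zones, we do not determine the logarithmic factor. Also, the procedure
searches exponentially large sets, and we make no claim of computational
efficiency.

\paragraph{Organization of the paper}
Section \ref{sec:oracle} introduces the oracle, the selection rule and the
oracle inequalities. Section \ref{sec:adapt} gives the upper and lower bounds,
first for Nikol'skii links and then for ReLU$^k$ networks. The theorems are
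proved in Section \ref{sec:proofs} and the lemmas in the Appendix.

\section{Oracle approach}\label{sec:oracle}

Our candidates are kernel estimators whose bias is corrected by a shallow
network. We write $\ell_v=\ln(e/v)$ and $\langle f,g\rangle=\int_Ifg$. The
supremum in \eqref{localnorm} is attained, and
\begin{equation}\label{normprop}
\lv g\le\|g\|_\infty,\qquad \|g\|_{(v/2)}\le2\lv g,\qquad
\big|\{x\in I:|g(x)|>\lv g\}\big|\le v .
\end{equation}

\begin{assumption}\label{ass:1}
The kernel $\K:\RR^d\to\RR$ is even, Lipschitz, supported in $I$, and
$\int\K=1$.
\end{assumption}

Put $\varkappa=1+\|\K\|_2$, so that $\varkappa\ge1+\|\K\|_1$. Let
$\cc H_\eps=\cc V\cap[\eps^2,1]$, and for $h\in\cc H_\eps$ and $x\in I$ let
\[
\K_h=h^{-d}\K(\cdot/h),\qquad
\overline F_h(x)=\int\K_h(t-x)Y_\eps(\dd t),\qquad B_hF=F-\K_h*F .
\]
Then $\overline F_h=F-B_hF+\eps\xi_h$, where $\xi_h$ is a continuous centered
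Gaussian field with variance $\|\K\|_2^2h^{-d}$.

\subsection{Oracle estimator}

Fix a real Schwartz function $w$ on $\RR$ whose Fourier transform
$\int w(z)e^{-\mathrm isz}\dd z$ equals $1$ for $|s|\le1$ and $0$ for
$|s|\ge2$. Let $\DD=\{1,2,4,\dots\}$, and for $n\in\DD$ put
\[
\cc M_n=\{m\in\ZZ^d:\ |m|_\infty\le2n,\ m_k=n\text{ for some }k\},\qquad
\cc I_n=\ZZ\cap[-2dn,2dn].
\]
For $q\in\DD$, $q\le n$, let $\cc A(n,q)$ consist of the single-index functions
\[
x\mapsto\sum_{i\in\cc I_n}z_i\,w(m^\T x-i),\qquad
m\in\cc M_n,\quad z_i\in\{-1,0,1\},\quad\sum_i|z_i|\le q .
\]
For $N\in\DD$ let $\cc G(n,q,N)$ be the set of averages of $N$ elements of
$\cc A(n,q)$, repetitions allowed. A \emph{block} is a function $\lambda g$
with $\lambda\in2^{\ZZ}$ and $g\in\cc G(n,q,N)$. Its \emph{cost} is
\[
\ln\#\cc G(n,q,N)+|\ln\lambda|+\ln(nqN)+4 .
\]
A \emph{network} $G$ is a finite sum of blocks, and $\pen(G)$ is the least
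total cost of such a representation; $\pen(0)=0$. The sum of
$e^{-\text{cost}}$ over all blocks is at most $24e^{-4}<1/2$. Hence
\begin{equation}\label{kraft}
\sum_Ge^{-\pen(G)}\le2,\qquad\#\{G:\pen(G)\le y\}\le2e^y .
\end{equation}
This is the only property of networks used in the oracle inequalities.

For $h\in\cc H_\eps$ and $v\in\cc V$ define
\[
\TH(h,v)=\eps\sqrt{\ell_v\,h^{-d}},\qquad
\cc N(h,v)=\begin{cases}\{G:\pen(G)\le vh^{-d}\ell_v\},&v\ge h^d,\\
\{0\},&v<h^d.\end{cases}
\]
In the norm $\lv\cdot$ the stochastic error of $\overline F_h$ is at most of
order $\TH(h,v)$. The size of $\cc N(h,v)$ is set so that selecting from it
costs no more than that. The bias left after the best correction is
\[
\Delta_F(h,v)=\min_{G\in\cc N(h,v)}\lv{B_hF-G},
\]
and the \emph{oracle bandwidth} is
\begin{equation}\label{oracle}
h_F^*(v)=\max\big\{h\in\cc H_\eps:\ \Delta_F(\eta,v)\le\TH(\eta,v)
\text{ for all }\eta\in\cc H_\eps,\ \eta\le h\big\}.
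\end{equation}
From now on we suppose that
\begin{equation}\label{bounded}
2\varkappa\eps\sup_{\cc D}|F|\le1 .
\end{equation}
The smallest $h\in\cc H_\eps$ then satisfies
$\TH(h,v)\ge1/(2\eps)\ge\Delta_F(h,v)$, so $h_F^*(v)$ is well defined.

\begin{proposition}\label{prop}
Let $h^*=h_F^*(v)$ and let $G^*$ attain $\Delta_F(h^*,v)$. Then
\[
\EE_F\lv{\overline F_{h^*}+G^*-F}\le2\varkappa\TH(h^*,v).
\]
\end{proposition}

Indeed, the error is at most $\Delta_F(h^*,v)+\eps\lv{\xi_{h^*}}$, and Lemma
\ref{lem:subg} below bounds the mean of the second term by
$2\|\K\|_2\TH(h^*,v)$. The pair $(G^*,h^*)$ depends on $F$. We now replace it
by a pair chosen from the data.

\subsection{Selection rule}

All ties below are broken according to a fixed order.

\emph{First step: the network.} Fix $h$ and $v$. For each unordered pair
$G,G'\in\cc N(h,v)$ take a set $E$ on which $\lv{G-G'}$ is attained. Define the
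auxiliary estimator $\widehat T_{G,G'}$ by
\[
\phi_{G,G'}=v^{-1}\operatorname{sign}(G-G')\mathbf 1_E,\qquad
\widehat T_{G,G'}=\int\big(\phi_{G,G'}-\K_h*\phi_{G,G'}\big)(t)\,Y_\eps(\dd t).
\]
It is unbiased for $\langle B_hF,\phi_{G,G'}\rangle$, and it only changes sign
when $G$ and $G'$ are exchanged. Let $\widehat G_{h,v}$ minimize
\begin{equation}\label{step1}
R(G)=\max_{G'\in\cc N(h,v)}
\big|\widehat T_{G,G'}-\langle G,\phi_{G,G'}\rangle\big|
\end{equation}
over $\cc N(h,v)$, and put $\widehat F_{h,v}=\overline F_h+\widehat G_{h,v}$.

\emph{Second step: the bandwidth.} Fix $v$. Let $\widehat h$ minimize
\begin{equation}\label{step2}
U(h)=\max_{\eta\in\cc H_\eps,\,\eta\le h}
\Big[\lv{\widehat F_{h,v}-\widehat F_{\eta,v}}-34\varkappa\TH(\eta,v)\Big]_+
+34\varkappa\TH(h,v)
\end{equation}
over $\cc H_\eps$, and put $\widehat F_v=\widehat F_{\widehat h,v}$.

\emph{Third step: merging.} With $D_v=\widehat F_v-\widehat F_{2v}$, the final
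estimator is
\begin{equation}\label{step3}
\widehat F=\widehat F_1+\sum_{v\in\cc V,\,v<1}D_v\,
\mathbf 1\big\{|D_v|>\lv{D_v}\big\}.
\end{equation}
The sum is almost surely finite. Indeed, as $v\to0$ all the sets $\cc N(h,v)$
reduce to $\{0\}$ and $\TH(h,v)\to\infty$, so eventually
$\widehat F_v=\overline F_1$. Note that $\widehat F$ does not depend on $r$.

The order of the first two steps and the use of a symmetric auxiliary estimator
follow \citet{LS}. Criterion \eqref{step1} is of minimum distance type. Such
criteria go back to \citet{Yat} and \citet{DL}; the version in which a
candidate is tested only on its own pairs appears in \citet{MS}, and
\citet{Gol} used norming functionals to aggregate estimators in $L_r$.
Criterion \eqref{step2} is the method of \citet{Lep90} in the penalized form of
\citet{GL11}. What we add is the use of the norms \eqref{localnorm}, together
with \eqref{step3}. The functional $\phi_{G,G'}$ has $L_2$ norm at most
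$v^{-1/2}$ whatever the pair, while the norming functionals of $L_r$, $r>2$,
have no such bound. Since $v\lv g$ is the $K$-functional of the couple
$(L_1,L_\infty)$, formula \eqref{step3} is akin to the decompositions of real
interpolation \citep{BS}.

\subsection{Oracle inequalities}

\begin{theorem}\label{th:local}
Let Assumption \ref{ass:1} and \eqref{bounded} hold. There is a random variable
$\zeta\ge0$ with $\EE_F\zeta\le C\varkappa\eps$, where $C$ is absolute, such
that almost surely
\[
\lv{\widehat F_v-F}\le85\varkappa\,\eps\sqrt{\frac{\ln(e/v)}{h_F^*(v)^d}}+3\zeta
\qquad\text{for all }v\in\cc V .
\]
\end{theorem}

Thus $\widehat F_v$ attains the bound of Proposition \ref{prop} up to a
constant. The merged estimator profits from all these bounds at once.

\begin{theorem}\label{th:global}
Let Assumption \ref{ass:1} and \eqref{bounded} hold. For every $1\le r<\infty$,
\[
\cc R_r^{(\eps)}(\widehat F,F)\le C_r\varkappa
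\Big\{\sum_{v\in\cc V}v\,\TH\big(h_F^*(v),v\big)^r\Big\}^{1/r},
\]
where $C_r$ depends only on $r$.
\end{theorem}

\section{Adaptation}\label{sec:adapt}

We now apply Theorem \ref{th:global} to the model \eqref{structure}. The
integer $M$ in the next assumption may be arbitrarily large, but it is fixed in
advance.

\begin{assumption}\label{ass:2}
The moments of $\K$ of orders $1,\dots,M-1$ vanish.
\end{assumption}

\subsection{Adaptive estimation under the $L_r$ losses}

\begin{definition}
Let $\beta,L>0$ and $1\le p\le\infty$. The Nikol'skii ball
$\mathbb N_p(\beta,L)$ consists of the continuous $f:\RR\to\RR$ with
$\|f\|_p\le L$ whose difference of order $\lfloor\beta\rfloor+1$ and step $y$
has $L_p$ norm at most $L|y|^\beta$, for every $y$. The class
$\mathbb F_p(\beta,L)$ is the closed convex hull in $C(\cc D)$ of the functions
$x\mapsto f(\theta^\T x)$ with $f\in\mathbb N_p(\beta,L)$ and
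$\theta\in\mathbb S^{d-1}$.
\end{definition}

Put
\[
\sigma_0=\beta-\frac1p,\qquad\sigma_1=\beta,\qquad\sigma_d=\beta+\frac{d-1}2,
\qquad\mu_0=\mu_1=\eps^2\ln(1/\eps),\qquad\mu_d=\eps^2,
\]
and define
\begin{equation}\label{rate}
\gamma_j=\frac{\sigma_j+(d-j)/r}{2\sigma_j+d},\qquad
\varphi_\eps=\max_{j\in\{0,1,d\}}\mu_j^{\gamma_j}.
\end{equation}
The critical values of $r$ are
\[
r_1=\frac{2(2\beta+2d-1)}{d-1+2/\min(p,2)},\qquad
r_2=\begin{cases}r_1,&p\le2,\\2+p+2(\beta p-1)/d,&p>2.\end{cases}
\]
If $\beta>\max(1/p,1/2)$ and $\eps$ is small, then
\[
\varphi_\eps=\begin{cases}
\eps^{\frac{2\beta+d-1}{2\beta+2d-1}},&r<r_1;\\[1mm]
\big(\eps^2\ln(1/\eps)\big)^{\frac{\beta+(d-1)/r}{2\beta+d}},&r_1<r<r_2;\\[1mm]
\big(\eps^2\ln(1/\eps)\big)^{\frac{\beta-1/p+d/r}{2\beta-2/p+d}},&r>r_2.
\end{cases}
\]

\begin{theorem}\label{th:rates}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold. Let $1\le p<\infty$,
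$\max(1/p,1/2)<\beta<M$, $L>0$ and $1\le r<\infty$. If $r\notin\{r_1,r_2\}$,
then for all small $\eps$
\[
\sup_{F\in\mathbb F_p(\beta,L)}\cc R_r^{(\eps)}(\widehat F,F)\le C\varphi_\eps .
\]
Moreover, for every $1\le r<\infty$ and all small $\eps$,
\[
\inf_{\widetilde F}\sup_{F\in\mathbb F_p(\beta,L)}
\cc R_r^{(\eps)}(\widetilde F,F)\ge c\,\varphi_\eps ,
\]
the infimum being taken over all estimators. The constants $C,c>0$ do not
depend on $\eps$.
\end{theorem}

Hence $\widehat F$ adapts to $(\beta,p,L)$ and to the loss at no cost in the
rate. We add three remarks.

First, the risk increases with $r$ and the exponents $\gamma_j$ are continuous
in $r$. At $r\in\{r_1,r_2\}$ the maximal risk of $\widehat F$ is therefore
$O(\varphi_\eps\eps^{-\alpha})$ for every $\alpha>0$.

Second, the index $j$ describes the least favorable signals. They consist of
$h^{-j}$ radial bumps of width $h$ and height $h^{\sigma_j}$. The case $j=1$
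has no analogue for isotropic smoothness classes. It arises because about $1/h$
scattered bumps have nearly disjoint projections on a typical line, so that one
link function can carry all of them.

Third, the theorem also gives the power of $\eps$ for H\"older links,
$p=\infty$ and $\beta>1/2$. After multiplication by a smooth cut-off, such a
link lies in $\mathbb N_p(\beta,CL)$ for every finite $p$. Conversely,
$\mathbb N_p(\beta+1/p,cL)\subseteq\mathbb N_\infty(\beta,L)$. Letting
$p\to\infty$ shows that the minimax risk is
$\eps^{2\min(\gamma_1,\gamma_d)+o(1)}$.

\subsection{Shallow ReLU$^k$ networks}

For an integer $k\ge1$ let $\mathbb V_k$ be the closed convex hull in
$C(\cc D)$ of the functions
\[
x\mapsto\pm(\theta^\T x-b)_+^k,\qquad\theta\in\mathbb S^{d-1},\quad|b|\le2\sqrt d .
\]
This is the unit ball of the variation space studied in \citet{SX}.

\begin{theorem}\label{th:relu}
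Let $1\le r<\infty$. As $\eps\to0$,
\[
\inf_{\widetilde F}\sup_{F\in\mathbb V_k}\cc R_r^{(\eps)}(\widetilde F,F)\asymp
\begin{cases}
\eps^{\frac{2k+d+1}{2k+2d+1}},&r<4+\frac{4k-2}{d+1};\\[1mm]
\big(\eps^2\ln(1/\eps)\big)^{\frac{k+d/r}{2k+d}},&r>4+\frac{4k-2}{d+1}.
\end{cases}
\]
Under Assumptions \ref{ass:1} and \ref{ass:2} with $M>k+1$, the estimator
$\widehat F$ attains these rates.
\end{theorem}

These rates cannot be reached by interpolating between $r=2$ and $r=\infty$.
The exponent is a concave function of $1/r$ with a corner inside $(0,1/2)$, so
it lies strictly above its chord. For example, at $r=4$ interpolation gives a
power of $\eps$ that tends to $1/4$ as $d\to\infty$, whereas the true power
exceeds $1/2$ for all $d$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{th:local} and \ref{th:global}}

\subsubsection{Auxiliary result}

\begin{lemma}\label{lem:subg}
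Let $\xi$ be a measurable random field on $I$ with
$\EE e^{u\xi(x)}\le e^{u^2s^2/2}$ for all $u\in\RR$ and $x\in I$. Then
$\EE\lv\xi\le2s\sqrt{\ell_v}$.
\end{lemma}

\subsubsection{Proof of Theorem \ref{th:local}}

$1^0$. Fix $h$ and $v$. Let $G^\circ$ attain $\Delta_F(h,v)$, write
$\widehat G=\widehat G_{h,v}$, and put
\[
Z_{h,v}=\max_{G'\in\cc N(h,v)}
\Big|\int\big(\phi_{G^\circ,G'}-\K_h*\phi_{G^\circ,G'}\big)(t)\,W(\dd t)\Big|.
\]
Since $|\langle g,\phi_{G,G'}\rangle|\le\lv g$, we have
$R(G^\circ)\le\Delta_F(h,v)+\eps Z_{h,v}$. Up to sign, the auxiliary estimator
of the pair $\widehat G,G^\circ$ enters both $R(\widehat G)$ and $R(G^\circ)$.
Therefore
\[
\lv{\widehat G-G^\circ}
=\langle\widehat G-G^\circ,\phi_{\widehat G,G^\circ}\rangle
\le R(\widehat G)+R(G^\circ)\le2R(G^\circ).
\]
As $\widehat F_{h,v}-F=\widehat G-B_hF+\eps\xi_h$, it follows that
\begin{equation}\label{fixedh}
\lv{\widehat F_{h,v}-F}\le3\Delta_F(h,v)+\eps\lv{\xi_h}+2\eps Z_{h,v}.
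\end{equation}

$2^0$. Put $y=\ell_v\max(1,vh^{-d})$ and
\[
s=\varkappa\TH(h,v)/\sqrt y=\varkappa\eps\min(h^{-d/2},v^{-1/2}).
\]
The variable $\eps\lv{\xi_h}$ is a supremum of the Gaussian variables
$\eps\int(\K_h*\phi)\,\dd W$ over certain $\phi$ with $\|\phi\|_1\le1$ and
$\|\phi\|_2\le v^{-1/2}$. By Young's inequality their standard deviations are
at most $s$. By Lemma \ref{lem:subg} the mean of the supremum is at most
$2\varkappa\TH(h,v)$. Gaussian concentration gives, for $u\ge0$,
\[
\PP\big\{\eps\lv{\xi_h}>6\varkappa\TH(h,v)+u\big\}\le e^{-8y}e^{-u^2/(2s^2)}.
\]
If $v<h^d$, then $Z_{h,v}=0$. Otherwise, by \eqref{kraft}, $\eps Z_{h,v}$ is the
largest modulus of at most $2e^y$ centered Gaussian variables with standard
deviations at most $\varkappa\eps v^{-1/2}=s$. In both cases
\[
\PP\big\{\eps Z_{h,v}>4\varkappa\TH(h,v)+u\big\}\le2e^{-7y}e^{-u^2/(2s^2)}.
\]
The function $v\ell_v$ increases on $(0,1]$, so $y\ge\ln(e/h^d)$. Also
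$y\ge\ell_v$. Hence $e^{-7y}\le vh^{6d}$. Define
\[
\zeta=\sup_{h\in\cc H_\eps,\,v\in\cc V}
\Big\{\big[\eps\lv{\xi_h}-6\varkappa\TH(h,v)\big]_+
+2\big[\eps Z_{h,v}-4\varkappa\TH(h,v)\big]_+\Big\}.
\]
Integrating the tails, we get
$\EE_F\zeta\le C\varkappa\eps\sum_{h,v}h^{-d/2}vh^{6d}\le C'\varkappa\eps$.

$3^0$. Fix $v$. Write $h^*=h_F^*(v)$, $t^*=\TH(h^*,v)$ and
$e(h)=\lv{\widehat F_{h,v}-F}$. By \eqref{fixedh} and \eqref{oracle},
\[
e(\eta)\le17\varkappa\TH(\eta,v)+\zeta\qquad\text{for }\eta\le h^* .
\]
Since $\TH(\cdot,v)$ decreases, this gives
$U(\widehat h)\le U(h^*)\le34\varkappa t^*+2\zeta$. If $\widehat h<h^*$, then
$e(\widehat h)\le U(\widehat h)/2+\zeta\le17\varkappa t^*+2\zeta$. If
$\widehat h\ge h^*$, then taking $\eta=h^*$ in \eqref{step2} yields
\[
e(\widehat h)\le U(\widehat h)+34\varkappa t^*+e(h^*)\le85\varkappa t^*+3\zeta .
\]
This proves the theorem. \qed

\subsubsection{Proof of Theorem \ref{th:global}}

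Let $v_i=2^{-i}$ and $e_i=\|\widehat F_{v_i}-F\|_{(v_i)}$. By \eqref{normprop},
$\tau_i:=\|D_{v_i}\|_{(v_i)}\le e_i+2e_{i-1}$. For every $l\ge0$,
\[
\widehat F-F=(\widehat F_{v_l}-F)
-\sum_{1\le i\le l}D_{v_i}\mathbf 1\{|D_{v_i}|\le\tau_i\}
+\sum_{i>l}D_{v_i}\mathbf 1\{|D_{v_i}|>\tau_i\}.
\]
Again by \eqref{normprop}, the first term exceeds $e_l$ in modulus on a set of
measure at most $2^{-l}$. The last sum is supported on a set of measure at most
$\sum_{i>l}2^{-i}=2^{-l}$. With $S_l=4\sum_{i=0}^le_i$ we obtain
\[
\big|\{|\widehat F-F|>S_l\}\big|\le2^{1-l},\qquad\text{whence}\qquad
\|\widehat F-F\|_r^r\le4\sum_{l\ge0}2^{-l}S_l^r .
\]
The sequence $2^{-l/r}S_l$ is the convolution of $4\cdot2^{-l/r}$ with
$2^{-l/r}e_l$. Young's inequality gives
\[
\|\widehat F-F\|_r\le\frac{16}{1-2^{-1/r}}\Big(\sum_{i\ge0}v_ie_i^r\Big)^{1/r}.
\]
Now insert Theorem \ref{th:local} and take expectations. The contribution of
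$\zeta$ is absorbed, because $\TH\ge\eps$. \qed

\subsection{Proof of Theorem \ref{th:rates}}

From here on, $C$ may depend on $d,\K,w,\beta,p,L,r$ and on auxiliary
exponents. It never depends on $\eps,F,h,v,t,\delta,n,q$ or $N$.

\subsubsection{Auxiliary results}

Let $\cc C(n,q)$ be the convex hull of $\cc A(n,q)$, and let
\[
\cc B_p(n)=\Big\{\sum_{m\in\cc M_n}\sum_{i\in\cc I_n}c_{m,i}\,w(m^\T x-i):\
\sum_m\Big(\sum_i|c_{m,i}|^p\Big)^{1/p}\le1\Big\}.
\]
The functions in both sets are bounded by $c_w=\sup_z\sum_{i\in\ZZ}|w(z-i)|$.

\begin{lemma}\label{lem:decomp}
Under the conditions of Theorem \ref{th:rates}, for $F\in\mathbb F_p(\beta,L)$
and $h\in\cc V$ we have on $I$
\[
B_hF=\sum_{n\in\DD,\,n\ge1/h}g_n+g_*,\qquad
g_n\in Cn^{-\sigma_0}\cc B_p(n),\qquad\|g_*\|_\infty\le Ch^{\sigma_d}.
\]
In particular $\|B_hF\|_\infty\le Ch^{\sigma_0}$. Also $\sup_{\cc D}|F|\le C$.
\end{lemma}

The next lemma rests on Maurey's sampling argument \citep{Pisier} and on a
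discrepancy theorem of \citet{Mat}. Discrepancy bounds were applied to the
uniform approximation of networks by \citet{Bach} and \citet{MSX}.

\begin{lemma}\label{lem:sparse}
Let $g\in\cc C(n,q)$, $N\in\DD$ and $v\in\cc V$.
\begin{enumerate}
\item[(i)] Some $G\in\cc G(n,q,N)$ satisfies
$\lv{g-G}^2\le CN^{-1}\min\{\ell_v,\ln(eqN)\}$.
\item[(ii)] If $q=1$, some $G\in\cc G(n,1,N)$ satisfies
$\|g-G\|_\infty\le CN^{-(d+1)/(2d)}$.
\end{enumerate}
\end{lemma}

For $a>0$ and $j\in\{0,1,d\}$ put $b_j(a)=a\sigma_j-j$, and let
$b(a)=\min_jb_j(a)$.

\begin{lemma}\label{lem:cost}
Under the conditions of Theorem \ref{th:rates}, suppose that $b(a)>0$ and that
the minimum defining $b(a)$ is attained at a single index $j$. Then for all
$F\in\mathbb F_p(\beta,L)$, $h,v\in\cc V$ and $t\ge Ch^{\sigma_d}$ there is a
network $G$ with
\[
\lv{B_hF-G}\le t,\qquad
\pen(G)\le Ch^{b(a)}t^{-a}\times
\begin{cases}\ln(e/h),&j=0,\\ \ell_v,&j\in\{1,d\}.\end{cases}
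\]
\end{lemma}

\subsubsection{Proof of the first assertion}

By Lemma \ref{lem:decomp}, condition \eqref{bounded} holds on the whole class
when $\eps$ is small.

$1^0$. \emph{Choice of exponents.} Put $\varrho(a)=2+a+2b(a)/d$. This function
is continuous and strictly increasing. The solution $a_j$ of
$2+a+2b_j(a)/d=r$ satisfies $\gamma_j=(r-a_j)/(2r)$, and the solution of
$\varrho(a)=r$ is $\max_ja_j$. So, if $\varrho(a)=r$, the same indices minimize
$b_j(a)$ and $\gamma_j$.

If $p\le2$, the minimizing index passes from $d$ to $0$ at
$a=d/(1/p+(d-1)/2)$. If $p>2$, it passes from $d$ to $1$ at $a=2$, and from $1$
to $0$ at $a=p$. It is unique elsewhere. The values of $\varrho$ at these
points are $r_1$ and $r_2$.

Since $\beta>1/2$, we have $d/\sigma_d>1/\beta$. Hence $b(a)>0$ exactly when
$a>d/\sigma_d$, and just above this value the minimizing index is $d$. The risk
increases with $r$, and $\gamma_d$ does not depend on $r$. We may therefore
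suppose that $r>2+d/\sigma_d$. As $r\notin\{r_1,r_2\}$, we can choose
$a_+>a_->d/\sigma_d$ with
\[
\varrho(a_-)<r<\varrho(a_+),
\]
such that $b(a_-)$ and $b(a_+)$ have the same unique minimizing index $j$.

$2^0$. \emph{The oracle bandwidth.} Fix $v$ and $a\in\{a_-,a_+\}$, and write
$b=b(a)$. Put $\Lambda=\ell_v$ if $j=d$, and $\Lambda=\ell_v+\ln(e/\eps^2)$
otherwise. With a large constant $A$, define
\[
t_a(v)=\big[A\,(\eps^2\Lambda)^{1+b/d}/v\big]^{1/\varrho(a)}.
\]
Let $\eta\in\cc H_\eps$ be such that $t:=\TH(\eta,v)\ge t_a(v)$. We claim that
$\Delta_F(\eta,v)\le t$. Since $\eta^d=\eps^2\ell_v/t^2\le\eps^2\Lambda/t^2$,
\begin{equation}\label{budget}
\Lambda\eta^bt^{-a}\le\Lambda(\eps^2\Lambda)^{b/d}t^{2-\varrho(a)}
\le A^{-1}t^2v/\eps^2=A^{-1}v\eta^{-d}\ell_v .
\end{equation}
As $\Lambda\ge\ell_v$, this implies $t^a\ge A\eta^{b+d}/v$.

If $v<\eta^d$, then $t^a\ge A\eta^b\ge A\eta^{a\sigma_0}$, and the claim follows
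from Lemma \ref{lem:decomp} with $G=0$. If $v\ge\eta^d$, we use
$t^a\ge A\eta^{b+d}\ge A\eta^{a\sigma_d}$. Lemma \ref{lem:cost} then applies
with $h=\eta$, and by \eqref{budget} its network belongs to $\cc N(\eta,v)$.
This proves the claim.

By \eqref{oracle}, either $h_F^*(v)=1$, or
$\Delta_F(\eta,v)>\TH(\eta,v)$ at $\eta=2h_F^*(v)$. Consequently
\begin{equation}\label{thbound}
\TH\big(h_F^*(v),v\big)\le\eps\sqrt{\ell_v}+2^{d/2}\min_{a=a_\pm}t_a(v).
\end{equation}

$3^0$. \emph{Summation over $v$.} Put
\[
h_0=\mu_j^{1/(2\sigma_j+d)},\qquad t_0=h_0^{\sigma_j},\qquad v_0=h_0^{d-j}.
\]
Then $\mu_j=t_0^2h_0^d$, and $b=a\sigma_j-j$ gives
$\mu_j^{1+b/d}=t_0^{\varrho(a)}v_0$. We have $v_0=1$ if $j=d$, and
$v_0\ge\eps^2$ in all cases. Hence $\eps^2\Lambda\le C\mu_j\ln(e+v_0/v)$.
Since $(1+b/d)/\varrho(a)\le1/2$,
\[
t_a(v)\le Ct_0\,(v_0/v)^{1/\varrho(a)}\ln^{1/2}(e+v_0/v).
\]
Use $a_+$ for $v\le v_0$ and $a_-$ for $v>v_0$. This gives
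\[
\sum_{v\in\cc V}v\min_{a=a_\pm}t_a(v)^r\le Ct_0^rv_0\Big[
\sum_{v\le v_0}\Big(\frac v{v_0}\Big)^{1-r/\varrho(a_+)}
\ln^{r/2}\Big(e+\frac{v_0}v\Big)
+\sum_{v>v_0}\Big(\frac v{v_0}\Big)^{1-r/\varrho(a_-)}\Big].
\]
Both dyadic sums are bounded, by the choice of $a_\pm$. Moreover
$t_0v_0^{1/r}=\mu_j^{\gamma_j}\le\varphi_\eps$. The first term in
\eqref{thbound} contributes at most $C\eps\le C\varphi_\eps$. Theorem
\ref{th:global} completes the proof. \qed

\subsubsection{Proof of the second assertion}\label{sec:lower}

Fix $j\in\{0,1,d\}$. We show that the minimax risk is at least a constant
multiple of $\mu_j^{\gamma_j}$.

$1^0$. \emph{The family.} Let $\Psi\not\equiv0$ be a radial $C^\infty$ function
supported in the ball of radius $1/2$. Let $\dd\theta$ be the uniform
probability on $\mathbb S^{d-1}$. Fourier inversion in polar coordinates gives
\[
\Psi(x)=\int\psi(\theta^\T x)\,\dd\theta,\qquad
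\psi(z)=\mathrm{const}\int_\RR|s|^{d-1}\widehat\Psi(s,0,\dots,0)\,
e^{\mathrm isz}\dd s .
\]
For every $l\ge0$ the function $s^l|s|^{d-1}\widehat\Psi(s,0,\dots,0)$ is
integrable, and its second derivative is a finite measure because $d\ge2$.
Hence $|\psi^{(l)}(z)|\le C_l(1+|z|)^{-2}$.

Let $1/h=\lceil\mu_j^{-1/(2\sigma_j+d)}\rceil$ and $t=c_*h^{\sigma_j}$, where
$c_*>0$ will be small. Cut $I$ into $h^{-d}$ equal cubes. Split their centers
into $Q=h^{-j}$ groups of $J=h^{j-d}$ points. A \emph{word} $\omega$ chooses a
center $x_i$ and a sign $\varsigma_i$ in each group $i\le Q$. Put
\[
F_\omega(x)=t\sum_{i\le Q}\varsigma_i\Psi\Big(\frac{x-x_i}h\Big)
=\int f_\theta(\theta^\T x)\,\dd\theta,\qquad
f_\theta(z)=t\sum_{i\le Q}\varsigma_i\psi\Big(\frac{z-\theta^\T x_i}h\Big).
\]

$2^0$. \emph{Half of the words give functions in the class.} Let $\omega$ be
uniformly distributed and let $0\le l\le\lfloor\beta\rfloor+1$. If $j=0$, then
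$h^l\|f_\theta^{(l)}\|_p\le Cth^{1/p}=Cc_*h^\beta$.

Now let $j\in\{1,d\}$. Then $h^lf_\theta^{(l)}(z)/t$ is a sum of $Q$
independent, bounded, symmetric variables. A slab of width $h$ contains at most
$Ch^{1-d}$ centers, and all centers lie in $I$. So the variance of the sum is
at most
\[
\frac CJ\sum_{\text{centers }x}\big(1+|z-\theta^\T x|/h\big)^{-4}
\le Ch^{1-j}(1+|z|)^{-4}=:V(z).
\]
Its $p$th absolute moment is at most $V(z)^{p/2}$ if $p\le2$. If $p>2$ it is at
most $C(V(z)^{p/2}+V(z))$, by Rosenthal's inequality. Integrate over $z$, and
use $h^{1-j}\ge1$ and $\sigma_j=\beta+(j-1)/2$. This gives
$\EE\,h^l\|f_\theta^{(l)}\|_p\le Cth^{(1-j)/2}=Cc_*h^\beta$.

In all three cases, by Markov's inequality, at least half of the words satisfy
\begin{equation}\label{good}
\int\nu_\theta\,\dd\theta\le Cc_*,\qquad
\nu_\theta:=\max_{0\le l\le\lfloor\beta\rfloor+1}h^{l-\beta}\|f_\theta^{(l)}\|_p .
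\end{equation}
A difference of order $l$ and step $y$ of $f_\theta$ has $L_p$ norm at most
$\min(2^l\|f_\theta\|_p,|y|^l\|f_\theta^{(l)}\|_p)$. Hence
$f_\theta\in\mathbb N_p(\beta,C\nu_\theta)$. The class $\mathbb F_p(\beta,L)$
is closed, convex and contains $0$. For small $c_*$, therefore, \eqref{good}
implies $F_\omega\in\mathbb F_p(\beta,L)$.

$3^0$. \emph{Testing.} There are $(2J)^Q$ words. At most
$2^{0.55Q}(2J)^{Q/8}\le(2J)^{0.7Q}$ of them differ from a given word in at most
$Q/8$ groups. A greedy choice yields at least $\frac12(2J)^{0.3Q}$ words that
satisfy \eqref{good} and differ pairwise in more than $Q/8$ groups. This number
tends to infinity. For two such words
\[
\|F_\omega-F_{\omega'}\|_r\ge t\,(Qh^d/8)^{1/r}\|\Psi\|_r
\ge c\,c_*\mu_j^{\gamma_j}.
\]
The Kullback--Leibler divergence between the corresponding laws is at most
\[
2Qt^2h^d\|\Psi\|_2^2/\eps^2\le Cc_*^2Q\mu_j/\eps^2\le Cc_*^2Q\ln(2J).
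\]
In the last step we used that $J\ge1/h$ when $j<d$. For small $c_*$ the
divergence is less than one tenth of the logarithm of the number of words.
Fano's inequality \citep[Chapter 2]{Tsy} gives the assertion. \qed

\subsection{Proof of Theorem \ref{th:relu}}

Take $p=1$ and $\beta=k+1$. Then $r_1=r_2=4+(4k-2)/(d+1)$, and $\varphi_\eps$
is the stated rate. Let $\chi$ be a smooth function equal to $1$ on
$[-\sqrt d,\sqrt d]$ and supported in $(-2\sqrt d,2\sqrt d)$.

The function $\chi(z)(z-b)_+^k$ has compact support, and the variation of its
$k$th derivative is bounded uniformly in $|b|\le2\sqrt d$. So it lies in
$\mathbb N_1(k+1,L)$ for some $L$, and
$\mathbb V_k\subseteq\mathbb F_1(k+1,L)$. This gives the upper bound.

For the links of Section \ref{sec:lower} and $|z|\le\sqrt d$, Taylor's formula
reads
\[
f_\theta(z)=\frac1{k!}\int(\chi f_\theta)^{(k+1)}(b)\,(z-b)_+^k\,\dd b,
\qquad\|(\chi f_\theta)^{(k+1)}\|_1\le C\nu_\theta .
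\]
For small $c_*$, then, \eqref{good} implies $F_\omega\in\mathbb V_k$. The proof
of the lower bound applies without further change. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:subg}}

The hypothesis implies $\EE\exp(\xi(x)^2/(4s^2))\le\sqrt2$. Jensen's inequality
on a set that attains $\lv\xi$ gives
\[
\exp\big(\lv\xi^2/(4s^2)\big)\le v^{-1}\int_I\exp\big(\xi(x)^2/(4s^2)\big)\dd x .
\]
Take expectations and apply Jensen's inequality again. The result is
$(\EE\lv\xi)^2\le4s^2\ln(\sqrt2/v)$. \qed

\subsection{Proof of Lemma \ref{lem:decomp}}

We use the following classical facts, see \citet[Chapters 3 and 5]{Nik}. Every
$f\in\mathbb N_p(\beta,L)$ is a sum $\sum_{n\in\DD}f_n$, where $f_n$ has
spectrum in $[-n,n]$ and $\|f_n\|_p\le Cn^{-\beta}$. Bernstein's inequality
states that $\|f_n^{(M)}\|_p\le n^M\|f_n\|_p$. If $u\in L_p$ has spectrum in
$[-1,1]$, then $\sum_{i\in\ZZ}|u(z+i)|^p\le C\|u\|_p^p$ for every $z$. In
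particular $\|f_n\|_\infty\le Cn^{-\sigma_0}$, so the series converges
uniformly and $|f|\le C$.

The set of functions having the asserted representation is convex, and a
uniform limit can be absorbed in $g_*$ by doubling the constant. It is
therefore enough to consider $F(x)=f(\theta^\T x)$.

$1^0$. We have $B_hF(x)=\sum_n\tilde f_n(\theta^\T x)$, where
\[
\tilde f_n(z)=\int\K(y)\big[f_n(z)-f_n(z-h\theta^\T y)\big]\dd y
\]
has spectrum in $[-n,n]$. Taylor's formula, Assumption \ref{ass:2} and
Bernstein's inequality give
$\|\tilde f_n\|_p\le C\min\{1,(hn)^M\}n^{-\beta}$. Merge all the terms with
$n\le1/h$ into the term $n=1/h$. As $M>\beta$, we are left with a sum over
$n\ge1/h$ in which $\|\tilde f_n\|_p\le Cn^{-\beta}$.

$2^0$. Fix $n$. Choose $k$ with $|\theta_k|=|\theta|_\infty$, and put
$\vartheta=n\theta/\theta_k$ and $u(z)=\tilde f_n(\theta_kz/n)$. Then
\[
\tilde f_n(\theta^\T x)=u(\vartheta^\T x),\qquad\vartheta_k=n,\qquad
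|\vartheta|_\infty=n .
\]
The function $u$ has spectrum in $[-1,1]$, and
$(\sum_i|u(i)|^p)^{1/p}\le Cn^{-\sigma_0}$.

By Poisson summation, every bounded $g$ with spectrum in $[-1,1]$ satisfies
$g(z)=\sum_ig(i)w(z-i)$. For $x\in I$ this applies to $u(\vartheta^\T x)$ as a
function of each $\vartheta_l$, $l\ne k$, and then to $u$ itself. We obtain
\[
u(\vartheta^\T x)=\sum_{m\in\ZZ^d,\,m_k=n}\
\prod_{l\ne k}w(\vartheta_l-m_l)\ \sum_{i\in\ZZ}u(i)\,w(m^\T x-i).
\]
The moduli of the products sum to at most $c_w^{d-1}$. Hence the terms with
$m\in\cc M_n$ and $i\in\cc I_n$ form an element of
$Cn^{-\sigma_0}\cc B_p(n)$. In every other term, either
$|\vartheta_l-m_l|>n$ for some $l$, or $|m^\T x-i|>dn$. Since $w$ is a Schwartz
function, these terms add up to at most $Cn^{-\sigma_d}$ in modulus. Summing
over $n\ge1/h$ gives the bound for $g_*$. \qed

\subsection{Proof of Lemma \ref{lem:sparse}}

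Write $g$ as the mean of a probability $\pi$ on $\cc A(n,q)$.

\paragraph{Proof of the first assertion}
Draw $u_1,\dots,u_N$ independently from $\pi$ and let $G$ be their average.
Hoeffding's lemma and Lemma \ref{lem:subg} give
$\EE\lv{G-g}\le2c_w\sqrt{\ell_v/N}$.

For the other bound, symmetrization gives
\[
\EE\|G-g\|_\infty\le2\,\EE\Big\|N^{-1}\sum_l\varsigma_lu_l\Big\|_\infty
\]
with independent random signs $\varsigma_l$. Condition on the $u_l$. The link
of $u_l$ has variation at most $q\|w'\|_1$, so it is within $1/N$ of a bounded
step function with at most $CqN$ jumps. All the jumps together define at most
$CqN^2$ hyperplanes. These cut $\RR^d$ into at most $(CqN^2)^d$ faces, and the
$N$ step functions are constant on each face. The maximal inequality for
finitely many Rademacher sums now gives
$\EE\|G-g\|_\infty\le C\sqrt{\ln(eqN)/N}$. Some realization of $G$ attains the
smaller of the two bounds.

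\paragraph{Proof of the second assertion}
We use the following theorem of \citet{Mat}. Suppose that a system of subsets
of an $N$-point set induces at most $C_0l^d$ subsets on any $l$ points, where
$d>1$. Then the points can be given signs so that the sum over each set of the
system is at most $CN^{1/2-1/(2d)}$ in modulus, with $C=C(C_0,d)$.

Write each nonzero element of $\cc A(n,1)$ as $\varsigma w(m^\T x-i)$, and fix
for it an index $k$ with $m_k=n$. Let $S(\varsigma,k,x,z)$ be the set of
elements with sign $\varsigma$ and index $k$ for which $m^\T x-i>z$. Then
\begin{equation}\label{layer}
g(x)=\sum_{\varsigma,k}\varsigma\int w'(z)\,
\pi\big(S(\varsigma,k,x,z)\big)\dd z .
\end{equation}
For fixed $\varsigma$ and $k$, these sets are half-spaces in the $d$ variables
$((m_l)_{l\ne k},i)$. Together with the whole of $\cc A(n,1)$, they therefore
induce at most $Cl^d$ subsets on any list of $l$ elements.

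Apply the theorem to a list of length $2N'$. The sum of all signs is at most
$CN'^{1/2-1/(2d)}$ in modulus, so after changing at most that many signs
exactly $N'$ are positive. Keep the positive entries. This changes the
empirical probability of each $S(\varsigma,k,x,z)$ by at most
$CN'^{-(d+1)/(2d)}$.

Start from a long list, of length in $\DD$, whose empirical law is within $1/N$
of $\pi$ in total variation. Halve it until its length is $N$. The errors form
a geometric series with sum at most $CN^{-(d+1)/(2d)}$. By \eqref{layer}, the
average of the final list is the required $G$. \qed

\subsection{Proof of Lemma \ref{lem:cost}}

Fix $v$. For a set $\cc S$ of functions let
\[
P(\cc S,\delta)=\sup_{g\in\cc S}\ \inf\{\pen(G):\lv{g-G}\le\delta\}.
\]
Since $\pen$ is subadditive,
\begin{equation}\label{subadd}
P\Big(\sum_i\cc S_i,\sum_i\delta_i\Big)\le\sum_iP(\cc S_i,\delta_i).
\end{equation}
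This holds for uniformly convergent series too. Indeed, a nonzero network has
$\pen\ge4$, so a finite right-hand side involves finitely many nonzero
networks.

$1^0$. \emph{Three bounds for one block.} Put $\bar a=2d/(d+1)$. Below,
$\lambda$ is any positive number with $|\ln\lambda|\le C\ln(en)$, and
$\Pi(q,\delta)=P(\lambda\cc C(n,q),\lambda\delta)$. We claim that
\begin{align}
\Pi(q,\delta)&\le C\delta^{-2}q\ln(en/q)\min\{\ell_v,\ln(e+q/\delta)\},
\label{P1}\\
\Pi(q,\delta)&\le C(q/\delta)^{\bar a}\ln(en),\label{P2}\\
\Pi(q,\delta)&\le C(q/\delta)^{a'}n^{d-a'(d+1)/2},\qquad0<a'<\bar a.\label{P3}
\end{align}
If $\delta\ge c_w$, then $\Pi(q,\delta)=0$. So let $\delta<c_w$. The set
$\cc C(n,q)$ is convex and contains $0$, so we may round a scale factor up to a
power of two, at the price of a factor $2$ in $\delta$.

We have $\ln(en)\le q\ln(en/q)$ and $\ln\#\cc A(n,q)\le Cq\ln(en/q)$. A block
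from $\lambda\cc G(n,q,N)$ thus costs at most $CNq\ln(en/q)$. Lemma
\ref{lem:sparse}(i), with $N$ of order
$\delta^{-2}\min\{\ell_v,\ln(e+q/\delta)\}$, gives \eqref{P1}.

Next, $\cc C(n,q)\subseteq q\,\cc C(n,1)$. Apply Lemma \ref{lem:sparse}(ii)
with $N$ of order $(q/\delta)^{\bar a}$. The block costs at most $CN\ln(en)$,
which is \eqref{P2}. Finally, with $H=\#\cc A(n,1)\le Cn^d$ and any
$\rho\in(0,1)$,
\[
\ln\#\cc G(n,1,N)\le\ln\binom{N+H}N
\le\min(N,H)\ln\frac{e(N+H)}{\min(N,H)}\le CN^\rho n^{d(1-\rho)}.
\]
The other terms of the cost obey the same bound. Taking $\rho=a'/\bar a$ gives
\eqref{P3}.

$2^0$. \emph{Interpolation.} Put $\tau(a)=\max\{1,\,d-a(d-1)/2\}$. This
function is affine on $(0,2]$, equals $1$ for $a\ge2$, and
$\tau(\bar a)=\bar a$. We show that for $a\ge\bar a$ and every $\alpha>0$,
\begin{align}
\Pi(q,\delta)&\le C\ln(en)\,q^{\tau(a)+\alpha}\delta^{-a},\label{S}\\
\Pi(q,\delta)&\le C\ell_v\,q^{\tau(a)}(n/q)^\alpha\delta^{-a}.\label{D}
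\end{align}
Again we may take $\delta<c_w$.

By \eqref{P1}, $\Pi(q,\delta)\le C\ln(en)q^{1+\alpha'}\delta^{-2-\alpha'}$ for
every $\alpha'>0$. With $\alpha'$ small, this gives \eqref{S} for $a>2$. For
$\bar a\le a\le2$, take the weighted geometric mean of this bound and
\eqref{P2} in which $\delta$ has exponent $-a$. The exponent of $q$ tends to
$\tau(a)$ as $\alpha'\to0$, and \eqref{S} follows.

By \eqref{P1} also $\Pi(q,\delta)\le C\ell_vq(n/q)^\alpha\delta^{-2}$, which
gives \eqref{D} for $a\ge2$. The right-hand side of \eqref{P3} equals
\[
Cq^{\tau(a')}(n/q)^{d-a'(d+1)/2}\delta^{-a'}.
\]
Choose $a'<\bar a$ so that $d-a'(d+1)/2\le\alpha$. A weighted geometric mean of
the two bounds then gives \eqref{D} for $\bar a\le a<2$.

$3^0$. \emph{One scale.} Put $\kappa=a\sigma_0-b(a)$. Explicitly,
\[
\kappa=\max\Big\{0,\ 1-\frac ap,\ d-\frac ap-\frac{a(d-1)}2\Big\}
=\Big(\tau(a)-\frac ap\Big)_+ .
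\]
Let $\Lambda_n=\ln(en)$ if $j=0$, and $\Lambda_n=\ell_v$ otherwise. We prove
\begin{equation}\label{onescale}
P(\lambda\cc B_p(n),\lambda\delta)\le C\Lambda_nn^\kappa\delta^{-a}.
\end{equation}

If $a<\bar a$, then $j=d$. Since $\#\cc I_n\le5dn$, H\"older's inequality gives
$\cc B_p(n)\subseteq5dn^{1-1/p}\cc C(n,1)$. So \eqref{onescale} follows from
\eqref{P3} with $q=1$ and $a'=a$.

Let $a\ge\bar a$. Order the entries of a vector from the unit ball of
$\ell_p(\cc I_n)$ by decreasing modulus. For $q\in\DD$, $q<n$, the $q$ entries
with ranks in $[q,2q)$ are at most $q^{-1/p}$ in modulus. The remaining entries
are at most $n^{-1/p}$ and form at most $5d$ groups of size at most $n$. A
vector with entries in $[-1,1]$ is a convex combination of sign vectors with
the same support. Hence
\[
\cc B_p(n)\subseteq\sum_{q\in\DD,\,q\le n}5d\,q^{-1/p}\cc C(n,q).
\]
For positive weights with $\sum_q\omega_q\le1$, inequality \eqref{subadd}
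bounds the left-hand side of \eqref{onescale} by
$\sum_q\Pi\big(q,\delta\omega_qq^{1/p}/(5d)\big)$, the $q$th term being taken
with scale factor $5d\,q^{-1/p}\lambda$.

If $j=0$, the uniqueness of the minimizing index means that $\tau(a)<a/p$. Take
$\omega_q=\frac12(1+\log_2q)^{-2}$ and $\alpha<a/p-\tau(a)$. By \eqref{S} the
sum is at most
\[
C\ln(en)\delta^{-a}\sum_qq^{\tau(a)-a/p+\alpha}\omega_q^{-a}
\le C\ln(en)\delta^{-a}.
\]
If $j\ne0$, then $\kappa=\tau(a)-a/p>0$. Take
$\omega_q=\frac12(1+\log_2(n/q))^{-2}$ and $\alpha<\kappa$. By \eqref{D} the
sum is at most
\[
C\ell_vn^\kappa\delta^{-a}\sum_q(q/n)^{\kappa-\alpha}\omega_q^{-a}
\le C\ell_vn^\kappa\delta^{-a}.
\]
This proves \eqref{onescale}.

$4^0$. \emph{All scales.} Use the decomposition of Lemma \ref{lem:decomp}. The
condition on $t$ ensures that $\|g_*\|_\infty\le t/2$. For $l\ge0$ approximate
the term with $n=n_l=2^l/h$ to within $t/(4(l+1)^2)$. These errors sum to less
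than $t/2$. By \eqref{subadd}, and by \eqref{onescale} with
$\lambda=Cn_l^{-\sigma_0}$, the total cost is at most
\[
C\sum_{l\ge0}\Lambda_{n_l}\,n_l^{\kappa-a\sigma_0}(l+1)^{2a}t^{-a}
\le C\Lambda_{1/h}\,h^{b(a)}t^{-a},
\]
because $a\sigma_0-\kappa=b(a)>0$. \qed

\end{document}
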